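# Deterministic Max-Cut approximation and cut sparsification need nearly quadratically many queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized algorithms can build a cut sparsifier of an $n$-vertex graph, and so approximate Max-Cut arbitrarily well, with $\tilde O(n)$ cut queries. For deterministic algorithms with approximation ratio in $(1/2,1)$, the known bounds were $\Omega(n)$ and $O(n^2)$. We show that the answer is $\tilde\Theta(n^2)$. This settles a problem of Plevrakis, Ragavan and Weinberg up to logarithmic factors.

The lower bound holds for simple graphs, for general linear queries, and for zero-error algorithms. It also applies to cut sparsification, sparsest cut and minimum bisection with any constant approximation factor. The starting point is the one-sided sketching lower bound of Indyk, Narayanan and Woodruff.

## 1. Introduction

Let $E=\binom{[n]}2$ and $N=|E|$. A graph is a vector $w\in\mathbb R_{\ge0}^E$, and it is *simple* if $w\in\{0,1\}^E$. For $X\subseteq[n]$, let $\delta_X\in\{0,1\}^E$ indicate the pairs separated by $X$. A *cut query* returns $\langle\delta_X,w\rangle$. A *linear query* returns $\langle a,w\rangle$ for a chosen vector $a$. Queries may be adaptive, and computation is free. A *bisection* is a set of $\lfloor n/2\rfloor$ vertices.

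### Previous results

Rubinstein, Schramm and Weinberg [RSW] constructed cut sparsifiers of simple graphs with $\tilde O(n)$ randomized cut queries. Plevrakis, Ragavan and Weinberg [PRW] extended this to weighted graphs. For deterministic $c$-approximation of weighted Max-Cut, they proved the following bounds.

| Ratio | Cut queries |
|---|---|
| $c<1/2$ | $\Theta(\log n)$ |
| $1/2<c<1$ | between $\Omega(n)$ and $O(n^2)$ |
| $c=1$ | $\Theta(n^2)$ |

They left the middle range open, and raised the possibility of a query-efficient deterministic sparsifier. The upper bound comes from learning the whole graph, which takes $O(n^2/\log n)$ queries for simple graphs [GK].

Deterministic *minimum* cut has since become subquadratic. For simple graphs the bound went from $\tilde O(n^{5/3})$ [ASW] to $\tilde O(n^{3/2})$ [KM], and Lee [Lee] obtained $\tilde O(n^{3/2})$ for weighted graphs. Lee notes that no comparable deterministic sparsifier construction is known, and uses a weaker object. To my knowledge, no lower bound of the form $n^{1+\Omega(1)}$ was known for any constant-factor version of the tasks below.

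### New results

For a parameter $\varepsilon$, consider the following tasks.

- **(A) Max-Cut.** Output a cut of weight at least $(\frac12+\varepsilon)\mathrm{OPT}$, or a number in $[(\frac12+\varepsilon)\mathrm{OPT},\mathrm{OPT}]$.
- **(B) Sparsification.** Output a function $\mathrm{est}$ with $\varepsilon\langle\delta_X,w\rangle\le \mathrm{est}(X)\le\langle\delta_X,w\rangle$ for all $X$. Any cut sparsifier of distortion $1/\varepsilon$ gives such a function.
- **(C) Sparsest cut or minimum bisection.** Let $\mathrm{OPT}$ be the minimum of $\langle\delta_X,w\rangle/(|X|(n-|X|))$ over nontrivial cuts, or over bisections. Output a number in $[\mathrm{OPT},\mathrm{OPT}/\varepsilon]$, or a feasible cut with such a value.

**Theorem 1.** Let $n$ be sufficiently large and $n^{-1/2}\le\varepsilon\le1/2$. The following hold for deterministic algorithms for each of (A), (B) and (C).

1. On graphs with weights in $[0,1]$, $\Omega(\varepsilon^2n^2/\log^2n)$ real linear queries are needed.
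2. On simple graphs, $\Omega(\varepsilon^2n^2/\log^6n)$ queries are needed if queries have integer coefficients of size $n^{O(1)}$. This includes cut queries.
3. A $p$-pass dynamic streaming algorithm with $m$ bits of memory needs $pm=\Omega(\varepsilon^2n^2/\log^5n)$, even if the final graph is simple.

Parts 1 and 2 also bound the expected number of queries of randomized algorithms that never give a wrong answer.

In part 3, edges are inserted and deleted, multiplicities stay nonnegative, and the memory bound must hold for streams of every length.

For constant $\varepsilon$, all three bounds are tight up to logarithmic factors. Indeed, $O(n^2)$ cut queries recover the graph, and in a stream one can store the parity of every multiplicity. Moreover, no deterministic algorithm with $\tilde O(n)$ queries can sparsify even with distortion $n^{0.49}$.

### The approach

Indyk, Narayanan and Woodruff [INW] use the fact that a guarantee which always holds must hold on the whole *fibre* of a sketch, meaning all nonnegative inputs with the same measurements. They show that the fibre of the uniform vector contains a spike. By LP duality this is a rank lower bound, which they prove by a trace inequality after isolating one scale.

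We follow this plan with cuts in place of spikes. We show that the fibre of the uniform graph contains a nearly bipartite graph and a nearly disconnected graph. The paper [PRW] also perturbs the complete graph, but its rank-one perturbations cannot go beyond $n$ queries. We work in the full edge space, rescale coordinates, and bound the loss by the trace of a projection (Section 2).

Simple graphs take most of the work, because a fractional point must be rounded to a $0/1$ point with *exactly* the same answers. Gribelyuk et al. [GLWYZ] lift real sketching lower bounds to polynomially bounded integer inputs. Section 3 reaches $0/1$ inputs in our setting.

### Cited tools

Logarithms are base 2, and $\mathbf 1_e$ is a standard basis vector. Besides Brouwer's theorem, Hoeffding's inequality and basic facts on entropy and lattices, we use four results.

**Hypercontractivity** [OD, Theorem 9.21]. A polynomial $f$ of degree at most 2 in independent uniform signs satisfies $\|f\|_p\le(p-1)\|f\|_2$ for $p\ge2$.

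**Sauer–Shelah.** A subset of $\{0,1\}^m$ that shatters no set of more than $k$ coordinates has at most $\sum_{i\le k}\binom mi$ elements. By Hoeffding's inequality, for $d>0$,

$$\text{a family of size at least }2^{m-d}\text{ shatters a set of size at least }m/2-\sqrt{dm}.\tag{1}$$

**Rounding** ([Ban] combined with [LSV]). Suppose a real matrix $M$ has $k$ rows and its columns have Euclidean norm at most 2. For every $f$ with entries in $[0,1]$, there is a $0/1$ vector $x$ with $\|M(x-f)\|_\infty=O(\sqrt{\log(k+1)})$.

**Reverse Minkowski** [RS, Theorem 1.2]. Suppose every sublattice of a rank-$k$ lattice $\mathcal L$ has determinant at least 1. Then $\sum_{z\in\mathcal L}e^{-\pi t^2\|z\|^2}\le3/2$ for $t\ge10(\log k+2)$.

## 2. Real fibres

A *test system* in $\mathbb R^N$ is a list of at most $N$ vectors of Euclidean norm at most 1. A vector $\chi\in\{\pm1\}^N$ *passes at level $L$* if $|\langle a,\chi\rangle|\le L$ for every $a$ in the list. If $\chi$ passes, so does $-\chi$.

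**Lemma 2.** Let $A$ be a real matrix with $N$ columns and rank at most $q$, and let $L\ge1$. There is a test system such that, for every $\chi$ passing at level $L$, some $y\in[-1,1]^N$ satisfies

$$Ay=0,\qquad \|y-\chi\|_1\le2L\sqrt{qN}.$$

*Proof.* For $\lambda\in[1/(1+L),1]^N$, put $D=\operatorname{diag}(\lambda)$. Let $P$ be the orthogonal projection onto the row space of $AD$. Since $D$ is invertible, $P$ depends continuously on $\lambda$. Also $0\le P_{ee}\le1$. By Brouwer's theorem, we can choose $\lambda$ with

$$\lambda_e=\frac1{1+L\sqrt{P_{ee}}}\quad\text{for all }e.$$

The tests are the unit vectors $P\mathbf 1_e/\sqrt{P_{ee}}$, for those $e$ with $P_{ee}>0$. If $\chi$ passes, then $|(P\chi)_e|\le L\sqrt{P_{ee}}$ for every $e$.

Set $y=D(I-P)\chi$. Then $Ay=0$ and $|y_e|\le\lambda_e(1+L\sqrt{P_{ee}})=1$. Further,

$$|y_e-\chi_e|\le(1-\lambda_e)+\lambda_eL\sqrt{P_{ee}}=2\lambda_eL\sqrt{P_{ee}}.$$

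Sum over $e$, and use $\sum_e\sqrt{P_{ee}}\le\sqrt{N\operatorname{tr}P}\le\sqrt{qN}$. ∎

The rescaling is in the spirit of Lewis weights [CP]. Moment bounds, which we use next, were applied to related approximation problems by Malykhin [Mal1].

**Lemma 3.** For every test system in $\mathbb R^E$, there is a bisection $S$ such that $\chi_S=\mathbf 1-2\delta_S$ passes at level $11\ln n$.

*Proof.* Take $\sigma\in\{\pm1\}^n$ uniformly and let $S=\{u:\sigma_u=1\}$. The coordinates $(\chi_S)_{uv}=\sigma_u\sigma_v$ are orthonormal random variables. Each test is therefore a degree-2 polynomial with $L_2$ norm at most 1.

Put $p=4\ln n$. By hypercontractivity and Markov's inequality, a test exceeds $ep\le11\ln n$ in absolute value with probability at most $e^{-p}=n^{-4}$. So some test fails with probability at most $n^{-2}$. But $S$ is a bisection with probability at least $1/(n+1)>n^{-2}$. ∎

These two lemmas suffice for part 1 of Theorem 1, as shown in Section 5.

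## 3. Boolean fibres

**Theorem 4.** Let $N\ge3$ and $s,L\ge1$. Let $\Lambda\subseteq\mathbb Z^N$ be a subgroup of index at most $2^s$. Let $\mathcal F$ be the set of $0/1$ points in a coset of $\Lambda$, and suppose $|\mathcal F|\ge2^{N-s}$. There is a test system such that, for every $\chi$ passing at level $L$, some $x\in\mathcal F$ satisfies

$$\Big\|x-\frac{\mathbf 1+\chi}2\Big\|_1\le\big(L+O(\log^{5/2}N)\big)\sqrt{sN}.$$

The proof sets aside a small reservoir of coordinates. On the others, we replace the coset condition by a few approximate real constraints, apply Lemma 2, and round. The reservoir then cancels the remaining error exactly.

Let $\varphi:\mathbb Z^N\to\mathbb Z^N/\Lambda$ be the quotient map. Vectors indexed by $I\subseteq[N]$ are extended by zero. Define

$$F(I,g)=\{x\in\{0,1\}^I:\varphi(x)=g\},\qquad \mathrm{Box}_k(I)=\{y\in\mathbb Z^I:\|y\|_\infty\le k\}.$$

The *deficiency* of a nonempty family $\mathcal G\subseteq\{0,1\}^I$ is $|I|-\log|\mathcal G|\ge0$.

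We will use the following **splitting rule**. Suppose $F(I,g)$ has deficiency at most $d$, and $J\subseteq I$. Then we can write $g=g_1+g_2$ so that $F(J,g_1)$ and $F(I\setminus J,g_2)$ both have deficiency at most $d+s$. To see this, take the largest of the at most $2^s$ terms in

$$|F(I,g)|=\sum_{g_1}|F(J,g_1)|\,|F(I\setminus J,g-g_1)|.$$

### 3.1 Simulating large integer changes with bits

**Lemma 5.** Let $K$ be a power of two. Suppose $F(J,g)$ has deficiency at most $d$, where $d>0$, and $|J|\ge\max(16d,400Ks)$. Then there is $C\subseteq J$ with $|C|\ge|J|/(16K)$ such that

$$F(J,g+\varphi(y))\ne\emptyset\quad\text{for all }y\in\mathrm{Box}_K(C).$$

*Proof.* By (1), $F(J,g)$ shatters a set $C_0$ of size at least $|J|/4$. Write any $y\in\mathrm{Box}_1(C_0)$ as $u'-u$ with $u,u'\in\{0,1\}^{C_0}$. Choose $x\in F(J,g)$ that equals $u$ on $C_0$. Then $x+y\in F(J,g+\varphi(y))$. So the required property holds for $\mathrm{Box}_1(C_0)$.

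We now double the range repeatedly. Given $C_i$ of size $m_i$, the largest fibre of $\varphi$ in $\{0,1\}^{C_i}$ has deficiency at most $s$. It shatters a set $C_{i+1}\subseteq C_i$ of size

$$m_{i+1}\ge m_i/2-\sqrt{sm_i}.$$

Write $y\in\mathrm{Box}_2(C_{i+1})$ as $y'+y''$ with $y',y''\in\mathrm{Box}_1(C_{i+1})$. By shattering, some difference $v$ of two points of this fibre equals $y''$ on $C_{i+1}$. Then $\varphi(v)=0$ and $y-v\in\mathrm{Box}_1(C_i)$. Hence $\varphi(\mathrm{Box}_2(C_{i+1}))\subseteq\varphi(\mathrm{Box}_1(C_i))$. Taking $k$-fold sums gives

$$\varphi(\mathrm{Box}_{2k}(C_{i+1}))\subseteq\varphi(\mathrm{Box}_k(C_i)).$$

Thus $C=C_{\log K}$ has the required property.

It remains to bound $|C|$. When $m_i\ge4s$, the recurrence gives $\sqrt{m_{i+1}}\ge(\sqrt{m_i}-2\sqrt s)/\sqrt2$. Since $m_0\ge100Ks$ and $7/\sqrt2<5$, induction gives, for $i\le\log K$,

$$\sqrt{m_i}\ge\sqrt{m_0/2^i}-5\sqrt s\ge\tfrac12\sqrt{m_0/2^i}\ge5\sqrt s.$$

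Therefore $|C|\ge m_0/(4K)\ge|J|/(16K)$. ∎

### 3.2 Replacing the coset condition by real constraints

For a rational subspace $V$, the lattice $\Lambda\cap V$ has full rank in $V$. Put

$$\gamma(V)=\log\det(\Lambda\cap V)-\dim V,\qquad\gamma(\{0\})=0.$$

This function satisfies the standard inequality

$$\gamma(V_1+V_2)+\gamma(V_1\cap V_2)\le\gamma(V_1)+\gamma(V_2).\tag{2}$$

To check it, extend a basis of $\Lambda\cap V_1\cap V_2$ to a basis of $\Lambda\cap V_2$. Projected orthogonally to $V_1\cap V_2$, the new vectors span volume $\det(\Lambda\cap V_2)/\det(\Lambda\cap V_1\cap V_2)$. Projecting them orthogonally to $V_1$ can only reduce this volume. The reduced volume times $\det(\Lambda\cap V_1)$ is the determinant of a full-rank sublattice of $\Lambda\cap(V_1+V_2)$. The dimension terms cancel, so (2) follows.

Call $I\subseteq[N]$ *independent* if $\gamma(V)\ge0$ for every rational $V\subseteq\mathbb R^I$. The empty set is independent, and subsets of independent sets are independent. We do not need an exchange axiom. Since $\det(\Lambda\cap\mathbb R^I)=|\varphi(\mathbb Z^I)|\le2^s$, taking $V=\mathbb R^I$ shows that

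$$\text{every independent set has size at most }s.\tag{3}$$

**Lemma 6.** Let $B$ be independent and let $U$ be disjoint from $B$. Suppose $B\cup\{e\}$ is dependent for every $e\in U$. Then there is a real $B\times U$ matrix $T$, with columns of norm at most $\sqrt3$, such that for every $z\in\mathbb Z^U$ some $y\in\mathbb Z^B$ satisfies

$$z+y\in\Lambda,\qquad\|y-Tz\|_\infty=O(\log^{3/2}N).$$

*Proof.* Choose a rational $V_*\subseteq\mathbb R^B$ minimizing $\gamma(V)-\dim V$. A minimizer exists because the squared determinants are positive integers. Put $\mathcal L=\Lambda\cap V_*$.

*Step 1: constructing $T$.* Fix $e\in U$, and choose a rational $V\subseteq\mathbb R^{B\cup\{e\}}$ with $\gamma(V)<0$. Since $B$ is independent, $V_0=V\cap\mathbb R^B$ has codimension one in $V$. Write $\Lambda\cap V=(\Lambda\cap V_0)\oplus\mathbb Zv$, and let $r=\operatorname{dist}(v,V_0)$. Then $r\ge|v_e|\ge1$ and

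$$\gamma(V_0)+\log r=\gamma(V)+1<1.$$

Both terms on the left are nonnegative. Hence $\gamma(V_0)<1$ and $r<2$, so $v_e=\pm1$. After changing sign if necessary,

$$v=\mathbf 1_e+b_e\in\Lambda,\qquad b_e\in\mathbb Z^B,\qquad\operatorname{dist}(b_e,V_0)^2=r^2-1<3.$$

By the choice of $V_*$, inequality (2), and independence of $B$,

$$\dim(V_0+V_*)-\dim V_*\le\gamma(V_0+V_*)-\gamma(V_*)\le\gamma(V_0)-\gamma(V_0\cap V_*)<1.$$

Thus $V_0\subseteq V_*$. Let column $e$ of $T$ be the projection of $b_e$ orthogonal to $V_*$. Its norm is less than $\sqrt3$.

*Step 2: for every $a\in V_*$, the set $\mathcal L+a$ contains a vector of $\ell_\infty$ norm $O(\log^{3/2}N)$.* We may assume $V_*\ne\{0\}$. Take a rank-$k$ sublattice of the dual lattice $\mathcal L^*$, and let $V_1$ be the orthogonal complement of its span in $V_*$. The sublattice is contained in $\mathcal L^*\cap V_1^\perp$, which is dual to the projection of $\mathcal L$ orthogonal to $V_1$. Its determinant is therefore at least

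$$\frac{\det(\Lambda\cap V_1)}{\det(\Lambda\cap V_*)}\ge4^{-k},$$

where the inequality follows from the choice of $V_*$.

So the reverse Minkowski theorem applies to $4\mathcal L^*$. With $u=40(\log N+2)$, it gives

$$\sum_{\zeta\in\mathcal L^*\setminus\{0\}}e^{-\pi u^2\|\zeta\|^2}\le\tfrac12.$$

We finish with the usual discrete Gaussian argument. Let $\theta(a)=\sum_{\xi\in\mathcal L+a}e^{-\pi\|\xi\|^2/u^2}$. By Poisson summation, for every $a\in V_*$ the value $\theta(a)$ lies between $1/2$ and $3/2$ times $u^{\dim V_*}/\det\mathcal L$. Sample $\xi\in\mathcal L+a$ with probability proportional to its term in $\theta(a)$. For $v\in V_*$,

$$\mathbb E\,e^{2\pi\langle v,\xi\rangle/u^2}=e^{\pi\|v\|^2/u^2}\frac{\theta(a-v)}{\theta(a)}\le3e^{\pi\|v\|^2/u^2}.$$

The upper bound extends to all $v\in\mathbb R^B$ by projecting $v$ onto $V_*$. Taking $v=\pm t\mathbf 1_j$ gives $\Pr[|\xi_j|>t]\le6e^{-\pi t^2/u^2}$. A union bound with $t=u\sqrt{\ln(7N)}$ proves the claim.

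*Step 3: constructing $y$.* Given $z$, put $b=\sum_ez_eb_e$. Then $z+b\in\Lambda$ and $a=b-Tz\in V_*$. Choose a short $\xi\in\mathcal L+a$ by Step 2, and set $y=Tz+\xi$. Then $y\in b+\mathcal L$, so $y\in\mathbb Z^B$ and $z+y\in\Lambda$. ∎

### 3.3 Choosing the reservoir

We need one set $B$ that meets the hypothesis of Lemma 6 and has the property given by Lemma 5.

**Lemma 7.** Let $K$ be a power of two and $h=\lceil16K\ln N\rceil+2$. Suppose $F([N],g)$ has deficiency at most $s$. Then there are a partition $[N]=R\cup U$, a decomposition $g=g_R+g_U$, and an independent set $B\subseteq R$ such that:

- (a) $|R|=O(h^2s)$;
- (b) $F(U,g_U)$ has deficiency at most $(h+1)s$;
- (c) $B\cup\{e\}$ is dependent for every $e\in U$;
- (d) $F(R,g_R+\varphi(y))\ne\emptyset$ for every $y\in\mathrm{Box}_K(B)$.

*Proof.* Start with $R=B=\emptyset$, $U=[N]$, $g_R=0$ and $g_U=g$. Property (d) holds. Call $I\subseteq U$ an *extension* if $B\cup I$ is independent, and let $r$ be the largest size of an extension. Put $M=32hs$. While $r>0$, perform the following round.

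Choose a largest extension $I_1\subseteq U$, then a largest extension $I_2\subseteq U\setminus I_1$, and so on, keeping $B$ fixed. Stop when their union $J$ has size at least $M$, or when no nonempty extension remains. By (3), $|J|\le M+s$.

Apply the splitting rule to write $g_U=g_J+g'$. Move $J$ from $U$ to $R$, add $g_J$ to $g_R$, and replace $g_U$ by $g'$. In each of the first $h$ rounds, both new fibres have deficiency at most $(h+1)s$. In particular, $F(J,g_J)$ is nonempty, so (d) is preserved.

If $|J|<M$, then (c) holds and we finish. Otherwise Lemma 5 applies to $F(J,g_J)$, because $M\ge\max(16(h+1)s,400Ks)$. Let $C$ be the resulting set. For some $i$ we have $|C\cap I_i|\ge|I_i|/(16K)$. Add $C\cap I_i$ to $B$.

The new $B$ is independent. Property (d) persists, since we can handle the old coordinates of $y$ in the old reservoir and the new coordinates in $J$.

Let $I'$ be an extension after this round. Then $(C\cap I_i)\cup I'$ was a candidate when $I_i$ was chosen. Therefore

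$$|I'|\le|I_i|-|C\cap I_i|\le\Big(1-\frac1{16K}\Big)r.$$

Initially $r\le N$, so the process ends within $h$ rounds. This gives (a), (b) and (c). ∎

### 3.4 Proof of Theorem 4

Write $\mathcal F=F([N],g)$. Choose a power of two $K=\Theta(\log^{3/2}N)$ with a sufficiently large absolute constant. Apply Lemma 7, and let $T$ be given by Lemma 6. Then $h=O(\log^{5/2}N)$, $|R|=O(s\log^5N)$ and $|B|\le s$.

*A nearly uniform starting point.* For $x\in\{0,1\}^U$ we have $Tx\in[-2N,2N]^B$. Cover this region with at most $(4N)^s$ unit cubes. Some subfamily $\mathcal G\subseteq F(U,g_U)$ maps into one cube and has deficiency at most

$$d=(h+1)s+s\log(4N)=O(s\log^{5/2}N).$$

Let $\mu$ be the mean of $\mathcal G$, and fix $x^0\in\mathcal G$. Then $\|T(\mu-x^0)\|_\infty\le1$. The binary entropy satisfies $H(p)\le1-2(p-\frac12)^2$. Subadditivity of entropy therefore gives $\sum_e(\mu_e-\frac12)^2\le d/2$, and hence

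$$\sum_{e\in U}|\mu_e-\tfrac12|\le\sqrt{dN/2}.$$

*A fractional point near the target.* Put $\rho_e=\min(\mu_e,1-\mu_e)$. Apply Lemma 2 to $T\operatorname{diag}(\rho)$, which has rank at most $s$. Its tests, extended by zero, form our test system.

Suppose $\chi$ passes, and let $\eta\in[-1,1]^U$ be the vector supplied by that lemma. Set $f_e=\mu_e+\rho_e\eta_e$. Then $f\in[0,1]^U$ and $Tf=T\mu$. Let $t$ be the restriction of $(\mathbf 1+\chi)/2$ to $U$. Since $|f_e-t_e|\le2|\mu_e-\frac12|+\frac12|\eta_e-\chi_e|$,

$$\|f-t\|_1\le\sqrt{2dN}+L\sqrt{sN}.$$

*Rounding.* Append the row $\chi|_U$ to $T$. The columns now have norm at most 2. So there is $x\in\{0,1\}^U$ for which both $\|T(x-f)\|_\infty$ and $|\langle\chi,x-f\rangle|$ are $O(\sqrt{\log N})$. Every $v\in[0,1]^U$ satisfies $\|v-t\|_1=\langle\chi,t-v\rangle$. Thus

$$\|x-t\|_1\le\sqrt{2dN}+L\sqrt{sN}+O(\sqrt{\log N}).\tag{4}$$

*Exact correction.* Put $z=x-x^0$, so that $\|Tz\|_\infty=O(\sqrt{\log N})$. Lemma 6 gives $y\in\mathbb Z^B$ with $\varphi(z+y)=0$ and $\|y\|_\infty=O(\log^{3/2}N)$. This last constant does not depend on $K$, so our choice of $K$ ensures $y\in\mathrm{Box}_K(B)$. By (d), choose $x_R\in F(R,g_R+\varphi(y))$. Then $x+x_R$ is a $0/1$ vector, and

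$$\varphi(x+x_R)=g_U+\varphi(z)+g_R+\varphi(y)=g.$$

So $x+x_R\in\mathcal F$. Its distance from $(\mathbf 1+\chi)/2$ is at most the right side of (4) plus $|R|$. Finally, $|R|\le\sqrt{N|R|}=O(\sqrt{sN}\log^{5/2}N)$. ∎

## 4. From algorithms to cosets

An *$s$-cover* for a task is a family of at most $2^s$ cosets in $\mathbb Z^E$ with three properties:

- each is a coset of a subgroup of index at most $2^s$;
- together they contain at least half of all simple graphs;
- each is labelled with an output that is correct for every simple graph in it.

**Lemma 8.** Fix an integer $\kappa\ge0$. Suppose an algorithm never errs and makes at most $q$ queries in expectation on each simple graph. If its queries have integer coefficients of absolute value at most $n^\kappa$, then the task has an $O(q\log n)$-cover.

*Proof.* Fix the coins so that the average number of queries over all simple graphs is at most $q$. At least half of these graphs then use at most $2q$ queries.

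The possible answers to a query lie in an interval of length at most $Nn^\kappa$. So an answer is determined by its residue modulo $k=Nn^\kappa+1$. There are at most $k^{2q}$ complete transcripts of length at most $2q$.

A transcript with query matrix $A$ and answers $b$ is produced by exactly those simple graphs $x$ with $Ax\equiv b\pmod k$. This congruence defines a coset of index at most $k^{2q}$. ∎

A streaming algorithm has a set $Q$ of at most $2^m$ states. In each pass, each insertion or deletion applies a fixed map $Q\to Q$, which may depend on the pass. A fixed map may also be applied between passes, and the final state determines the output. The next lemma adapts the automaton arguments of [Gan, LNW, AHLW].

**Lemma 9.** A deterministic $p$-pass algorithm with $m$ bits of memory gives a $2pm$-cover.

*Proof.* Let words of updates act on $Q^j$ by running the maps of passes $1,\dots,j$ in parallel. For now, allow negative multiplicities. The *sum* of a word is its net update in $\mathbb Z^E$.

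Call a state *recurrent* if it lies in a sink strongly connected component for reachability by words of sum zero. Zero-sum words can take any state to a recurrent state, and they preserve recurrence.

For a recurrent $t\in Q^p$, let $\Lambda_t$ be the set of sums of words leading from $t$ to itself. Any word of sum $v$ starting at $t$ can be followed by a word of sum $-v$ that returns to $t$: first cancel the sum, then use recurrence. It follows that $\Lambda_t$ is a group. It also follows that two words from $t$ with the same endpoint have sums congruent modulo $\Lambda_t$. So $\Lambda_t$ has index at most $2^{pm}$.

By finiteness, there is a number $M$ with the following property. If a word with sum in $\{0,1\}^E$ leads from one state of $Q^p$ to another, then so does a word of the same sum and length at most $M$. Consider streams that insert $M$ copies of every edge, apply such a short word, and then delete $M$ copies of every edge. These streams are legal.

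Let $o_i$ and $t_i$ be the states before and after the middle word in pass $i$. Then $o_1$ is fixed, $o_{i+1}=\psi_i(t_i)$ for fixed maps $\psi_i$, and $t_p$ determines the output.

Fix a simple graph $x$. By induction on $j$, we construct a word of sum $x$ that takes $(o_1,\dots,o_j)$ to a recurrent state $(t_1,\dots,t_j)$, where $o_{i+1}=\psi_i(t_i)$. For $j=0$, take any word of sum $x$. Given the word for $j$, the state $o_{j+1}$ is determined. Run the word on $Q^{j+1}$ and append a zero-sum word that reaches a recurrent state. Then append a zero-sum word that restores the first $j$ coordinates to $(t_1,\dots,t_j)$. The resulting state is still recurrent.

Let $t$ be the state obtained for $j=p$. For any simple graph $x'\in x+\Lambda_t$, append a loop at $t$ of sum $x'-x$ and shorten the word. This gives a legal stream for $x'$ with the same states $o_i,t_i$, and hence the same output. There are at most $2^{pm}$ choices of $t$, and at most $2^{pm}$ cosets for each. ∎

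## 5. Proof of Theorem 1

Put $\beta=\lfloor n^2/4\rfloor$. Call a graph *well connected* if every cut $X$ has weight at least $|X|(n-|X|)/4$.

**Lemma 10.** Let $S$ be a bisection and $\Delta\ge1$. Suppose $w^0$ is well connected, and that graphs $w^+,w^-$ satisfy

$$\|w^+-(\mathbf 1-\delta_S)\|_1\le\Delta,\qquad\|w^--\delta_S\|_1\le\Delta.$$

Suppose one output for (A), (B) or (C) is correct on all three graphs. If the output is a cut, suppose also that it has the same weight in all three. Then $\Delta\ge\varepsilon\beta/4$.

*Proof.* For (A), let $v$ be the output value or the weight of the output cut. The graph $\mathbf 1-\delta_S$ consists of two cliques, so its maximum cut is at most $(n^2+1)/8\le\beta/2+1$. Correctness on $w^-$ and $w^+$ gives

$$(\tfrac12+\varepsilon)(\beta-\Delta)\le v\le\beta/2+2\Delta.$$

Hence $3\Delta\ge\varepsilon\beta$.

For (B), correctness on $w^0$ and $w^+$ gives $\varepsilon\beta/4\le\mathrm{est}(S)\le\Delta$.

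For (C), the same two graphs show that the output value $v$ satisfies $1/4\le v\le\Delta/(\varepsilon\beta)$. ∎

**Part 1.** Run the algorithm on $w^0=\frac12\mathbf 1$. If it is randomized with expected cost at most $q$, fix coins for which this run makes at most $q$ queries. Let the rows of $A$ be the queries made, together with $\delta_X$ if the output is a cut $X$.

Lemmas 2 and 3 give a bisection $S$ and $y\in[-1,1]^E$ with $Ay=0$ and $\|y-\chi_S\|_1=O(n\sqrt{q+1}\log n)$. The graphs $w^\pm=(\mathbf 1\pm y)/2$ produce the same transcript as $w^0$. Lemma 10 applies with $\Delta=O(n\sqrt{q+1}\log n)$. Therefore $q=\Omega(\varepsilon^2n^2/\log^2n)$.

**Parts 2 and 3.** Take the cover from Lemma 8 or Lemma 9. If a coset is labelled with a cut, subdivide it by the weight of that cut modulo $N+1$. The weight is then constant on the simple graphs in each new coset. We obtain an $s$-cover with $s\ge\log(N+1)$, where

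$$s=O((q+1)\log n)\qquad\text{or}\qquad s=O(pm+\log n),$$

respectively.

Cosets with fewer than $2^{N-2s}$ simple graphs cover at most a $2^{-s}=o(1)$ fraction of all simple graphs. By Hoeffding's inequality, the fraction that are not well connected is at most

$$\sum_{1\le k\le n/2}n^ke^{-k(n-k)/8}=o(1).$$

So some coset in the cover contains a well-connected simple graph $w^0$ and at least $2^{N-2s}$ simple graphs.

Apply Theorem 4 to this coset, with parameter $2s$ and $L=11\ln n$. By Lemma 3, there is a bisection $S$ for which both $\chi_S$ and $-\chi_S$ pass. The coset therefore contains simple graphs $w^+,w^-$ as in Lemma 10, with $\Delta=O(n\sqrt s\log^{5/2}n)$. Hence

$$s=\Omega(\varepsilon^2n^2/\log^5n).$$

Since $\varepsilon\ge n^{-1/2}$, the additive logarithmic terms in $s$ are negligible. Parts 2 and 3 follow. ∎

## 6. What remains open

Theorem 1 determines the query exponent for every constant Max-Cut ratio in $(1/2,1)$. It does not determine the logarithmic factors or the optimal dependence on $\varepsilon$. Removing the logarithm from Section 2 for typical cuts would show that the degree-2 Rademacher chaos is rigid in $L_1$, a question raised by Malykhin [Mal2]. Part 3 uses long streams and makes no claim about algorithms that are correct only on streams of polynomial length.
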